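# The degree sequences of outerplanar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the degree sequences of outerplanar graphs, and in particular those of maximal outerplanar graphs. The criterion is a linear recurrence in the multiplicities of the degrees, followed by an explicit final test. It can be checked in linear time. The moves of the construction resemble the two surgery operations of Ovsienko's theory of polygon dissections.

## 1. Introduction

All graphs are simple. Call a sequence *outerplanar* if it is the degree sequence of some outerplanar graph. Characterizing these sequences is listed as an open problem in [1, 2], and [3] describes it as open for about half a century. The best previous results known to us are the following.

- Bose et al. [4] characterized the degree sequences of 2-trees, a class that properly contains the maximal outerplanar graphs.
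- For maximal outerplanar graphs, the answer was known when at most four degrees equal 2 (Li and Zuo [6], as reported in [1]).
- Bar-Noy, Böhnlein, Peleg, Ran and Rawitz [1] gave necessary conditions and settled special cases. They also gave an approximate solution: their algorithm either proves that a sequence is not outerplanar or realizes it by a graph with a *two*-page book embedding.

For planar graphs, Zhang and Tian [8] recently proved that the corresponding recognition problem is strongly NP-complete. We solve the outerplanar problem exactly.

### Statement of the results

Let $D=(d_v)_{v\in V}$ be a sequence of $n$ positive integers with even sum $2m$, and let $n_j$ be the multiplicity of $j$. If $m<n$, it is classical that $D$ is realized by a forest. **From now on assume $m\ge n$.**

For $i\ge0$ define the multiset
$$A_i=\{d_v-2i:\ d_v\ge 2i+2\}.$$
It has $x_i=n_{2i+2}$ entries equal to 2 and $y_i=|A_i|-x_i$ larger entries. Put
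$$s_0=2n-3-m-n_1,\qquad e_i=x_i-2s_i,\qquad s_{i+1}=|A_{i+1}|-e_i,$$
$$p_i=n_1+n_3+\dots+n_{2i+1},\qquad q_i=s_0+\dots+s_{i-1},$$
with $p_{-1}=q_0=0$. Each theorem below specifies a stopping index $J$. We write $A,x,y,s,e,p,q$ for the values at $i=J$.

**Theorem A.** *Suppose $D$ has an odd entry. Let $J$ be the least $i$ with $s_i<0$ or $e_i\le2$. Then $D$ is outerplanar if and only if $s\ge0$ and none of the following holds.*

- **(a)** $x+p+q\le1$.
- **(b)** $J\ge1$, $x+p+q=2$, $s+q$ *is odd, and* $4\notin A$.
- **(c)** *The number $h=2-x-p-s$ is positive, and $A$ does not contain $h$ even entries $a_1,\dots,a_h\ge4$ with $\sum(a_j-2)\le2(q-s)$.*
- **(d)** $J\ge1$, $p=0$, $x=2s+1$, $y=2$, *and both entries of $A$ larger than 2 are odd.*

**Theorem B.** *Suppose all entries of $D$ are even, and let $r\in\{0,1,2\}$ be the residue of $m$ modulo 3. If $2n-3-m<r$, then $D$ is not outerplanar. Otherwise $n_2\ge3$. Delete $r$ entries equal to 2, and compute the quantities above for the shortened sequence. Let $J$ be the least $i$ with $s_i<0$, $y_i=0$ or $2e_i\le y_i+3$, and put $u=\frac12\sum_{a\in A}\max(a-4,0)$. Then $D$ is outerplanar if and only if*
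$$s\ge0\quad\text{and}\quad |A|\le 5s+3u+6+\begin{cases}4r,&J=0,\\0,&J\ge1.\end{cases}$$

**Corollary.** *Degree sequences of outerplanar graphs, and of maximal outerplanar graphs, can be recognized with $O(n)$ arithmetic operations.*

Indeed, after rejecting sequences with an entry $\ge n$, both tests need only a bounded number of passes over the multiplicities. The maximal case is $m=2n-3$. By subtracting 1 from every degree, this case also determines which multisets can be arranged into the quiddity of a Conway–Coxeter frieze [5].

**Examples.** The sequence $(5,4,3,2,2,2)$ fails because $s_1=-1$. The sequence $(5^4,4^2,2^5)$ fails by (b). The sequence $(7,5,4^5,2^5)$ fails by (d), whereas $(6^2,4^5,2^5)$ and $(8,4^6,2^5)$ pass Theorem B. The last three verdicts agree with the direct analysis in [8].

### Method

Ovsienko [7] generates all positive solutions of the Conway–Coxeter matrix equation by two surgeries. The first glues a triangle to a side of a polygon. The second splits a vertex and inserts two new vertices between the copies. The number of surgeries of each kind is determined by the length and sum of the sequence.

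If the two copies of the split vertex are identified, the second surgery resembles attaching a pendant triangle. We alternate rounds of attaching pendant triangles and pendant edges with rounds of the first surgery. The number of pendant triangles in round $i$ is $s_i$, which is again determined by counting.

For necessity we repeatedly remove outer cycles. One such removal is used in [1], where the conditions $s_0\ge0$ and, apart from degenerate cases, $s_1\ge0$ appear.

## 2. Preliminaries

The *deficiency* of a graph $H$ is $t(H)=2|V(H)|-3-|E(H)|$. A vertex is *low* if its degree is at most 2.

We use the following standard facts. An outerplanar graph with at least two vertices has $t\ge0$ and at least two low vertices. A graph is outerplanar exactly when each block is a bridge or a polygon with noncrossing *chords*. Isolated vertices are not counted as blocks.

Let $H$ be outerplanar with $N$ vertices, $c$ components, $\kappa$ blocks and $b$ bridges. Let $\varepsilon(H)$ be the sum of the deficiencies of its blocks. Thus $\varepsilon=0$ exactly when all blocks are triangulated, that is, when $H$ is chordal. Since the sum of $|V(B)|-1$ over the blocks $B$ is $N-c$,
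$$t(H)=2c-3+\kappa+\varepsilon,\qquad \#\text{chords}=N-c-2\kappa+b-\varepsilon. \tag{1}$$

The definitions give, by induction on $i$,
$$\sum_{a\in A_i}(a-4)+6+2s_i=p_i+2q_i. \tag{2}$$
Indeed, both sides equal $n_1$ at $i=0$, and both increase by $n_{2i+3}+2s_i$ from $i$ to $i+1$.

Put $V_i=\{v:d_v>2i\}$ and $\tau_i=s_i+n_{2i+1}$. Then $\tau_0=2n-3-m$ and
$$\tau_{i+1}=|V_{i+1}|-e_i=2\tau_i+2|V_{i+1}|-|V_i|-n_{2i+1}. \tag{3}$$
For a graph $H$ on $V_i$, the *shortfall* of $v$ is $d_v-2i-\deg_Hv$. By (2),
$$\text{total shortfall}=p_{i-1}+2q_i-2\bigl(\tau_i-t(H)\bigr). \tag{4}$$

## 3. Necessity

Let $G=G_0$ be an outerplanar realization of $D$. Let $G_{i+1}$ be the graph on $V_{i+1}$ whose edges are the chords of the blocks of $G_i$. An endpoint of a chord loses at least two edges in this step. Hence the definition makes sense and all shortfalls are nonnegative. A vertex of $V_i$ has shortfall zero in $G_i$ unless it is a cut vertex of one of $G_0,\dots,G_{i-1}$.

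Let $c_i,b_i,\varepsilon_i$ refer to $G_i$. If $G_i$ is chordal, so is $G_{i+1}$, because a chord of a cycle is a chord of the block containing that cycle. Thus
$$\varepsilon_0=0\ \Longrightarrow\ \varepsilon_i=0\text{ for all }i. \tag{5}$$
Define
$$\lambda_i=\tau_i-t(G_i),\qquad z_i=3(c_i-1)+\varepsilon_i+b_i-n_{2i+1}.$$

**Lemma 1.**

1. *$\lambda_0=0$ and $\lambda_{i+1}=2\lambda_i+z_i$.*
2. *If $G_i$ contains a cycle, then $z_i\ge2(c_i-1)+\varepsilon_i\ge0$. If moreover $z_i=0$, its bridges are exactly $n_{2i+1}$ pendant edges, ending at the vertices with $d_v=2i+1$.*
3. *If $V_i\neq\emptyset$, $\lambda_i\ge0$ and $|A_i|\ge s_i+3$, then $G_i$ contains a cycle.*
4. *$s_i-\lambda_i\ge\min(0,2|A_i|-3)$.*

*Proof.* By (1),
$$t(G_{i+1})=2t(G_i)+2|V_{i+1}|-|V_i|-3(c_i-1)-b_i-\varepsilon_i.$$
Subtracting this from (3) gives part 1.

Vertices with $d_v=2i+1$ have degree at most 1 in $G_i$. A component with $b$ bridges has at most $b+1$ vertices of degree at most 1, and at most $b$ if it contains a cycle. Hence $n_{2i+1}\le b_i+c_i-1$, and part 2 follows.

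Finally,
$$|E(G_i)|=2|A_i|-3-s_i+n_{2i+1}+\lambda_i.$$
Under the hypotheses of part 3 this is at least $|V_i|$. It is always at most $n_{2i+1}+\max(2|A_i|-3,0)$, as one sees by deleting the vertices with $d_v=2i+1$. This gives part 4. ∎

### Necessity in Theorem A

We have $|A_i|\ge s_i+3$ for all $i\le J$. For $i=0$ this says $m\ge n$, and otherwise it says $e_{i-1}\ge3$. Lemma 1 now gives, inductively, $z_i\ge0$ for $i<J$ and $\lambda_i\ge0$ for $i\le J$.

If $s<0$, then $2|A|-3\le s\le|A|-3$, so $A$ is empty and $s=-3$. By (2), $p=0$, so $D$ has no odd entry, a contradiction. Hence $s\ge0$, and $G_0,\dots,G_J$ all contain cycles.

**Excluding (a).** Call a vertex *irregular* if it is a cut vertex of some $G_i$ with $i<J$. A graph with $\kappa\ge1$ blocks has at most $\kappa-1$ cut vertices. By (1), $G_i$ therefore has at most
$$\tau_i-\lambda_i-\varepsilon_i-2(c_i-1)\le\tau_i$$
cut vertices. So there are at most $p_{J-1}+q$ irregular vertices. A low vertex of $G_J$ is irregular or has $d_v\in\{2J+1,2J+2\}$. Thus $G_J$ has at most $x+p+q$ low vertices, and $x+p+q\ge2$.

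**Excluding (b).** Suppose (b) holds. Then equality holds throughout the preceding count, so:

- $G_J$ has exactly two low vertices;
- for $i<J$ we have $\lambda_i=\varepsilon_i=0$ and $c_i=1$, and each cut vertex of $G_i$ lies in exactly two blocks;
- there are exactly $p_{J-1}+q$ irregular vertices. Each is a cut vertex for only one $i<J$, has $d_v\ge2J+3$, and is low in $G_J$.

An irregular vertex therefore has shortfall 1 or 2 in $G_J$. Since $4\notin A$, it has $d_v-2J=3$. So $G_J$ has no vertex of degree 0 or 4. Each of its components has two low vertices, so $G_J$ is connected.

Consider a bridge of $G_{J-1}$. All of $V_J$ lies on one side of it. The endpoint on the other side is not irregular, so it is a leaf with $d_v=2J-1$. Hence $b_{J-1}\le n_{2J-1}$, which gives $z_{J-1}=0$ and $\lambda_J=0$.

By (4), exactly $q$ irregular vertices have shortfall 2. So $G_J$ has $\ell=n_{2J+1}+q$ leaves, and $t(G_J)-\ell=s-q$ is odd.

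On the other hand, $\varepsilon_J=0$ by (5), so $G_J$ has $t(G_J)+1$ blocks. If it has one block, then $t(G_J)=\ell=0$, a contradiction. Otherwise every end block contains a low vertex that is not a cut vertex, so the blocks form a chain. Each block has two vertices that are low within that block. These must be its two cut vertices or, for an end block, its cut vertex and a low vertex of $G_J$.

Every cut vertex thus has degree at most 4, hence exactly 3. So bridges and other blocks alternate along the chain. The number of blocks is then even exactly when $\ell=1$. This makes $t(G_J)-\ell$ even, a contradiction.

**Excluding (c).** Suppose $h>0$, that is, $x+p_{J-1}+\tau_J\le1$. Then $0\le t(G_J)\le\tau_J\le1$. By (1), $G_J$ is connected and has at most $\tau_J$ leaves.

We claim that at most $p_{J-1}$ vertices of $G_J$ have odd shortfall. The parity of a degree changes only when a bridge is removed. If $\lambda_J=0$, then $z_i=0$ for all $i<J$, and the claim follows from Lemma 1(2).

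If $\lambda_J=1$, then $\tau_J=1$, $p_{J-1}=0$, and $z_i=0$ for $i<J-1$. So all shortfalls in $G_{J-1}$ are even, and all its vertices of odd degree lie in $V_J$. A bridge of $G_{J-1}$ would have a vertex of odd degree on each side, contradicting the connectedness of $G_J$. This proves the claim.

Choose two low vertices of $G_J$. At most $\tau_J$ of them are leaves, at most $p_{J-1}$ have odd shortfall, and at most $x$ have $d_v-2J=2$. So at least $h$ of them have degree 2 and an even value $d_v-2J\ge4$.

By (4), the total shortfall is at most $p_{J-1}+2q\le2q+1$. The shortfalls of these $h$ vertices are even, so they sum to at most $2q$. If $s=1$, then $x=p=0$ and $h=1$. The other low vertex then has positive shortfall, which improves the bound to $2q-2$. Thus (c) fails.

**Excluding (d).** Suppose (d) holds. Then $V_{J+1}=\{v,w\}$ consists of the only two vertices of odd degree in $G$, and $\tau_{J+1}=1$ by (3). Hence $\lambda_{J+1}=|E(G_{J+1})|\le1$.

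It follows that $z_i=0$ for $i<J$ and $z_J=\lambda_{J+1}$. Since $J\ge1$, we get $\varepsilon_0=0$ and so $\varepsilon_J=0$. Also $c_J=1$. Since $p=0$, no $G_i$ with $i<J$ has a bridge, and $b_J=\lambda_{J+1}$. In particular $v,w$ are exactly the vertices of odd degree in $G_J$.

If $\lambda_{J+1}=0$, then $G_J$ has neither bridges nor chords, so all its degrees are even. If $\lambda_{J+1}=1$, its bridge separates $v$ from $w$, although $vw$ is a chord. Both are impossible. ∎

### Necessity in Theorem B

For a graph $H$ with all degrees even, put $u(H)=\frac12\sum_v\max(\deg v-4,0)$. If $H$ has no isolated vertices, the degree sum gives
$$n_2(H)=u(H)+t(H)+3. \tag{6}$$
The same computation for $D$ gives the assertion $n_2\ge3$ in Theorem B. The second inequality below extends the maximal outerplanar case of a bound in [4].

**Lemma 2.** *Let $H$ be a nonempty outerplanar graph with all degrees even. Then $\varepsilon(H)$ is at least the residue of $|E(H)|$ modulo 3, and $|V(H)|\le5t(H)+3u(H)+6$.*

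*Proof.* Since $H$ is an edge-disjoint union of cycles, each block has even degrees. Colour the faces of each block properly in black and white, with the outer face white. Each edge lies on exactly one black face. So $|E(H)|$ is congruent modulo 3 to $\sum_{F\text{ black}}(|F|-3)$, which lies between 0 and $\varepsilon(H)$. This proves the first assertion.

The second holds for a single vertex and for a cycle. It is preserved by disjoint union, where $t=t_1+t_2+3$. It is also preserved by gluing two graphs at a vertex, where $t=t_1+t_2+1$ and $u\ge u_1+u_2$.

It remains to treat a block with $N$ vertices and $N-3-t\ge1$ chords. The bounded white faces partition the chords. The dual tree of the bounded faces therefore has at least
$$2+\sum_{F\text{ bounded white}}(|F|-2)\ \ge\ 2+\frac{N-3-t}{3}$$
leaves. Each leaf face has its own vertex of degree 2. Now (6) gives $N\le4t+3u+6$. ∎

Lemma 2 gives $t(G)\ge\varepsilon_0\ge r$. If $J=0$, then $n=|A|+r$ and $t(G)=s+r$, and Lemma 2 gives the required inequality.

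Let $J\ge1$. Deleting $r$ twos lowers $\tau_1$ by $r$. For $i\ge1$ it changes neither $V_i$, nor $A_i$, nor the recurrence (3). Define $\lambda_i$ for $i\ge1$ using the $\tau_i$ of the shortened sequence. Then $\lambda_1=z_0-r\ge0$, and Lemma 1 applies unchanged for $i\ge1$.

For $i<J$ we have $|A_{i+1}|=y_i\ge1$ and $e_i\ge3$. Induction gives $\lambda_J\ge0$. If $s<0$, then $2|A|-3\le s\le|A|-3$, which is impossible since $|A|\ge1$.

Finally, $G_J$ has $|A|$ vertices and even degrees, with $t(G_J)\le s$ and $u(G_J)\le u$. Lemma 2 completes the proof. ∎

## 4. Surgery

We regard a single edge as a triangulated polygon with two sides. A *skeleton* is a connected graph with at least two vertices whose blocks are triangulated polygons, and in which each vertex lies in at most two blocks. A *decorated skeleton* is obtained by attaching any number of pendant edges and pendant triangles at vertices of a skeleton.

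**Lemma 3 (lifting).** *Let $H$ be a decorated skeleton with $N$ vertices. There is a triangulated polygon consisting of the vertices of $H$, each with its degree increased by 2, and $N-t(H)$ further vertices of degree 2.*

*Proof.* We first build a triangulated polygon $T\supseteq H$ on $V(H)$ in which every edge not in $H$ is a side. Orient the boundary of each block, and let each vertex own the side leaving it in that block.

Start with one block of the skeleton. Add the other blocks one at a time, keeping the union connected and adding the decorations last. Suppose a block $B$ is to be attached at $v$.

*First attachment at $v$.* Let $vw$ be the side owned by $v$ in the block already present, and $vw'$ the side it owns in $B$. Join the two polygons along these sides by the triangle $vww'$. The only added edge is $ww'$, and it is a side.

*Later attachments at $v$.* Now $B$ is a pendant edge $va$ or a pendant triangle $vab$. There is a triangle $vww'$ in which $ww'$ is an added side. Replace that side by the path $waw'$ or $wabw'$, and join the new vertices to $v$. Again the added edges are sides, and one of them forms a triangle with $v$.

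These steps do not disturb the owned sides or added sides belonging to other vertices. The result $T$ has $t(H)$ added sides. Glue a triangle with a new vertex onto each of the other $N-t(H)$ sides. Each vertex of $H$ has now gained exactly one edge for each of its two sides in $T$. ∎

A *model at level $i$* is an outerplanar graph on $V_i$ of deficiency $\tau_i$, in which all shortfalls are nonnegative and at most $p_{i-1}$ are odd. For $i\ge1$ we also require it to be a decorated skeleton.

By (4), the numerical conditions say exactly that the shortfalls arise from placing $p_{i-1}$ *unit tokens* of value 1 and $q_i$ *double tokens* of value 2 on the vertices. A model at level 0 is a realization of $D$.

**Lemma 4.** *If $s_0,\dots,s_{J-1}\ge0$ and there is a model at level $J$, then $D$ is outerplanar.*

*Proof.* Lift a model at level $i+1$. By (3), the lift has $e_i$ new vertices. Turn $n_{2i+1}$ unit tokens into pendant edges, and $s_i$ double tokens into pendant triangles, at the vertices where these tokens lie.

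We have added $n_{2i+1}$ vertices of degree 1 and $e_i+2s_i=n_{2i+2}$ vertices of degree 2. Identify them with $V_i\setminus V_{i+1}$. The result is a decorated skeleton whose shortfalls are the remaining tokens, so it is a model at level $i$. Repeat down to level 0. ∎

In the next lemma, a *diamond* is $K_4$ minus an edge. An *ear* is a vertex of degree 2 lying in a triangle.

**Lemma 5.** *Let $B$ be a multiset of integers $\ge2$ with $\sum_{b\in B}(b-4)=-6-2t$, where $t\ge0$ is an integer. Suppose $B$ has $\xi$ entries equal to 2, with $2\le \xi\le t+2$. Then $B$ is outerplanar. It is the degree sequence of a skeleton unless*

1. *$\xi=2$, $t$ is odd and $4\notin B$; or*
2. *$B=(3,3,2,2,2)$.*

*Proof.* First let $t=0$, so $\xi=2$. The $N$ numbers $b-2$ with $b\ge3$ sum to $2N-2$, so they are the degrees of a caterpillar. A caterpillar is a decorated skeleton, and its lift is a triangulated polygon realizing $B$. (This case is known; see [1].)

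In general put $k=t+2-\xi$ and $E=\sum\max(b-4,0)$. Then $B$ has $E+2+2k$ threes. By the case $t=0$, there is a triangulated polygon $K$ whose degrees are two 2's, $E+2$ threes, and the entries $\ge4$ of $B$. We must add $\xi-2$ twos and $2k$ threes. The following operations have the indicated net effect on the degree multiset.

- (O1) Join an ear by a bridge to an ear of a new diamond. This adds $3,3,3,3$.
- (O2) Join an ear by a bridge to a new triangle. This adds $3,3,2$.
- (O3) Subdivide a bridge. This adds $2$.

If $k\ge2$ is even, use (O1) and (O3). If $k$ is odd and $\xi\ge3$, use (O2) once, then (O1) and (O3).

If $k$ is odd, $\xi=2$ and $4\in B$, build $K$ without one 4. Identify an ear of $K$ with an ear of a new diamond, which adds $4,3,3$. Then use (O1).

It remains to treat $k=0$ and $\xi\ge3$. Each modified sequence for $K$ below again has $t=0$.

- Suppose $\xi\ge4$ and some $b\ge4$ occurs. Build $K$ with $b-1$ in place of $b$ and with one 3 fewer. Join that vertex by a bridge to a new triangle, and use (O3).
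- Suppose $\xi\ge4$ and no $b\ge4$ occurs. Join two triangles by a path.
- Suppose $\xi=3$ and $4\in B$. Build $K$ without one 4 and attach a triangle at an ear.
- Suppose $\xi=3$ and some $b\ge5$ occurs. Build $K$ with $b-2$ in place of $b$ and with two 3's fewer. Identify that vertex with an ear of a new diamond.

Only the two listed exceptions remain. The second is realized by a pentagon with one chord. For the first, realize $B$ with two 3's removed. Then subdivide both edges at an ear and join the two new vertices. ∎

## 5. Sufficiency in Theorem A

Assume $s\ge0$ and that (a)–(d) all fail. We construct a model at level $J$. Recall that $|A|\ge s+3$ and $x\le2s+2$.

Start with the multiset $A$, and with $p$ unit tokens and $q$ double tokens in hand. Placing a token on an entry lowers the entry by the value of the token. We allow two further moves, on entries that carry no tokens.

- **(L)** Place $(a-1)/2$ double tokens on an odd entry $a$, discard that entry, and take a new unit token.
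- **(T)** Discard two entries equal to 2 and take a new double token.

All moves (L) will precede all moves (T).

It suffices to place all tokens so that the remaining entries are the degrees of a skeleton, or of any outerplanar graph if $J=0$. To see this, turn the new unit tokens and $n_{2J+1}$ of the original ones into pendant edges. Their leaves are the vertices discarded by (L) and the vertices with $d_v=2J+1$. Turn the new double tokens into pendant triangles, using the vertices discarded by (T). The remaining $p_{J-1}$ unit tokens and $q_J$ double tokens are the shortfalls, so we have a model.

From now on $A,x,y$ describe the current entries, and $p,q$ count the tokens in hand. We decrease $s$ by 1 at each move (L) or (T). Then (2) remains valid. Let $f$ be the number of 3's in $A$, and put $E=\sum_{a\in A}\max(a-4,0)$ and $k=s+2-x$. Equation (2) becomes
$$p+2q=E+2k+2-f. \tag{7}$$
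We maintain the following property, which holds initially because $D$ has an odd entry:
$$p>0\quad\text{or}\quad A\text{ has an odd entry}. \tag{I}$$

### Stage 1: reducing $k$

We perform steps as long as $k\ge1$ and tokens remain in hand. Each step lowers entries to 2 or applies (L). It therefore decreases $k$ and preserves $|A|\ge s+3$, that is, $y\ge k+1$. No step increases $f$.

**Steps when $f\ge3$.**

- If $p\ge1$, lower a 3 to 2.
- If $p=0$ and $s\ge1$, apply (L) to a 3.
- If $p=s=0$, then $h=k$. Since (c) fails, the double tokens suffice to lower $k$ even entries $\ge4$ to 2. Do so, reaching $k=0$.

A 3 remains, so (I) is preserved. The first two steps preserve $x+p+q$, $x+p+s$, $q-s$ and all entries $\ge4$. Hence (a), (b) and (c) continue to fail after them.

**Steps when $f\le2$.** Here we also maintain, as long as $k\ge1$,
$$p+s+\#\{\text{even entries of }A\}\ge2. \tag{II}$$
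This holds when we first reach this case, because (c) fails.

By (7), $p+2q\ge E+2$. So the tokens in hand have enough total value to lower any one entry to 2. If $p=0$, parity shows that they also suffice for (L) on any odd entry. Take the first applicable step below, paying with double tokens as far as possible.

- If $p=0$ and $s\ge1$, apply (L) to an odd entry. One exists by (I).
- If there is an even entry $\ge4$, lower it to 2.
- Otherwise lower an odd entry to 2.

In the last step $p\ge1$, since $p=s=0$ would give $x\le1$, contrary to (II). Also all $y\ge2$ entries larger than 2 are odd, so an odd entry remains.

If $q=0$ after the step, (7) gives $p+f\ge2$ and $p\ge2k$, which imply (I) and (II). If $q>0$ after the step, then a unit token was spent only in the third case, and only one. The left side of (II) is then unchanged, and (I) persists.

**End of the stage.** Suppose the tokens run out while $k\ge1$. Then $f\ge4$ by (7), so only the first two kinds of step for $f\ge3$ were used. Since (a) fails, $x\ge2$. Apply Lemma 5 to $A$ with $t=s$. Its second exception is excluded by $f\ge4$. For $J\ge1$ its first exception is excluded because (b) fails. In this case we are done.

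### Stage 2: the case $k\le0$

Now $s+2\le x\le2s+2$. Let $Y$ be the multiset of entries larger than 2. It is nonempty, since otherwise $x\ge s+3$ and (2) gives $p=0$, contrary to (I).

Apply (T) exactly $x-s-2$ times. This number is positive only if Stage 1 made no step, so the discarded entries carry no tokens. Write $t\ge0$ for the new value of $s$. There remain $t+2$ twos, and by (2) the tokens in hand have total value
$$2+\sum_{a\in Y}(a-4). \tag{8}$$

We place all these tokens on $Y$. If $|Y|=1$, its entry becomes 2.

If $|Y|\ge2$, we first make the number of odd entries positive and even. By (8), this number has the parity of $p$.

- If it is zero, then $p\ge2$ by (I). Place unit tokens on two different entries.
- If it is odd, place a unit token on an even entry of $Y$, if there is one. Otherwise $|Y|\ge3$, and positivity of (8) gives an entry $\ge5$; place the token there.

Pair up the remaining unit tokens. As long as tokens remain, (8) is positive. Since at least two entries are odd, some entry is then at least 5, and we lower it by 2. At the end all entries of $Y$ are at least 3 and $\sum_Y(a-4)=-2$.

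In both cases, $Y$ together with two 2's is the degree sequence of a triangulated polygon $K$. It is a triangle if $|Y|=1$, and is given by Lemma 5 otherwise. If $t=0$, we are done.

Suppose $t\ge1$ and some unit token has been placed, in either stage, on an entry $v$. Choose the two 2's used in $K$ so that $v$ belongs to $K$. Attach at $v$ a path formed by the other $t$ twos, and move that token from $v$ to the far end of the path. This is a skeleton with the required degrees.

Finally, suppose $t\ge1$ and no unit token has been placed. Then initially $p=0$ and $s\ge1$. Stage 1 made no step, since its first step would have been (L). By (I) and parity, $Y$ has at least two odd entries. Apply Lemma 5 to $Y$ together with the $t+2\ge3$ twos. The only possible exception is $(3,3,2,2,2)$. In that case $t=1$, so the initial data had $x=2s+1$ and exactly two further entries, both odd. For $J\ge1$ this is (d), which is excluded. For $J=0$ the outerplanar realization from Lemma 5 suffices.

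By Lemma 4, Theorem A is proved. ∎

## 6. Sufficiency in Theorem B

Assume the conditions of Theorem B. All indexed quantities refer to the shortened sequence. Equation (2) reads
$$x=u+s+3-q. \tag{9}$$

Half the sum of the shortened sequence is divisible by 3, so $3$ divides $|A_0|-2s_0$. Moreover
$$|A_i|-2s_i=e_i+y_i,\qquad |A_{i+1}|-2s_{i+1}=2e_i-y_i,$$
so this divisibility persists. Write
$$|A|=2s+3+3g .$$
If $J\ge1$, the stopping rule gives $g\ge1$. The assumed inequality says $g\le s+u+1$ if $J\ge1$, and $g\le s+u+1+r$ if $J=0$.

We use two building blocks. Let $k_1,\dots,k_l$ be positive integers with sum $\gamma$, where $l=0$ is allowed. Take a chain of $l+1$ triangles with distinct cut vertices, and attach $k_j-1$ pendant triangles at the $j$th cut vertex. This *cactus* is a decorated skeleton with $2\gamma+3$ vertices and deficiency $\gamma$. Its degrees are the numbers $2+2k_j$ and 2's.

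Its lift $K(k_1,\dots,k_l)$ is a triangulated polygon with $3\gamma+6$ vertices. Its degrees are the numbers $4+2k_j$, together with 4's and 2's. For $l=0$ we call it the *sun*; it has degrees $(4,4,4,2,2,2)$.

**Case 1: $g\le0$.** Then $J=0$, and (9) gives $u+y\le s$. The cactus whose degrees $\ge4$ are those of $D$ has $2u+y+3\le x$ vertices of degree 2. Subdividing an edge supplies the missing 2's.

**Case 2: $1\le g\le s+u+1$.** Here $y>0$, since otherwise (9) gives $|A|\le s+3$. The stopping rule therefore gives $2e\le y+3$. Since $e+y=3g+3$, we get $e\le g+2$, that is, $x-s-3\le s+g-1$. Put
$$w=\max(0,\ g-s-1,\ x-s-3),\qquad \gamma=\min(w,g-1),\qquad \beta=w-\gamma.$$
Then $w\le u$ and $\beta\le s$. Also $1\le g-\gamma\le s-\beta+1$: if $\beta>0$ then $g-\gamma=1$, and if $\beta=0$ this follows from $w\ge g-s-1$.

For the entries $a\ge6$ of $A$, choose integers $\gamma_a,\beta_a\ge0$ with sums $\gamma,\beta$ and with $4+2\gamma_a+2\beta_a\le a$. This is possible because $w\le u$.

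Form a chain of $s-\beta+1$ blocks, glued at distinct ears. It consists of the polygon $K$ built from the positive $\gamma_a$, then $g-\gamma-1$ suns, and then triangles. This skeleton has $|A|-2\beta$ vertices and deficiency $s-\beta$. By (6), exactly $|A|-w-s-3$ of its vertices have degree at least 4.

If $\beta>0$, then $w=x-s-3$, so this number is $y$. We can thus assign distinct vertices of degree 4 to the entries with $\gamma_a=0<\beta_a$. Entries with $\gamma_a>0$ already have their vertices in $K$. Attach $\beta_a$ pendant triangles at the vertex of each entry $a$.

We obtain a decorated skeleton with $|A|$ vertices and deficiency $s$. The vertex assigned to $a$ has degree at most $a$, and all other degrees are 2 or 4. By (6), there are $w+s+3\ge x$ vertices of degree 2. So the other vertices can be matched with the other entries of $A$ to make every shortfall even and nonnegative. This is a model at level $J$. Lemma 4 realizes the shortened sequence, and $r$ subdivisions of an edge give $D$.

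**Case 3: $g=s+u+1+j$ with $1\le j\le r$.** Then $J=0$. Form a chain, glued at distinct ears, of $s+j$ suns and the polygon $K$ whose degrees $\ge6$ are those of $D$. It has $5(s+j)+3u+6$ vertices and deficiency $s+j$.

At each of $j$ cut vertices, do the following. Delete the vertex, and join its two neighbours in one block to its two neighbours in the other by two disjoint edges. This joins two outer sides by a quadrilateral. It preserves outerplanarity, the deficiency and all remaining degrees. Then subdivide an edge $r-j$ times.

The result has $|A|+r=n$ vertices and deficiency $s+r=2n-3-m$. Its degrees are even, and those $\ge6$ agree with $D$. The number of vertices and the degree sum determine the numbers of 2's and 4's, so the graph realizes $D$.

Theorem B is proved. ∎
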